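# Simulating universal matchgate circuits below the Gaussian extent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study circuits of nearest-neighbour matchgates and $m$ gates $e^{\pm i\theta_j ZZ}$, $0<\theta_j\le\pi/4$, with product state inputs. The fastest known general methods for estimating a single-qubit expectation value have a cost proportional to the Gaussian extent $\xi=\prod_j(1+\sin2\theta_j)$. We replace $\xi$ by $e^{R}$, up to subexponential factors, where $R=\sum_jr(\sin2\theta_j)$ and $r$ is an explicit elliptic integral. The saving is exponential in $m$ at every fixed angle below $\pi/4$, and for weak gates the cost is $\xi^{\pi/4+o(1)}$. The same bound holds for sampling. We prove that $R$ is the optimal exponent for approximating such circuits by linear combinations of Gaussian unitaries. For amplitudes we reduce the exponent further to $3R/4$, which for SWAP and CZ gates gives $2^{3m/4}$ in place of $2^m$.

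---

A matchgate $G(A,B)$ is a two-qubit unitary that acts as $A$ on the span of $|00\rangle,|11\rangle$ and as $B$ on the span of $|01\rangle,|10\rangle$, with $\det A=\det B$. Circuits of matchgates on neighbouring qubits can be simulated in polynomial time, as shown by Valiant [1], Terhal and DiVincenzo [2], and Jozsa and Miyake [3]. They become universal when SWAP, CZ or CPhase gates are added. Each of these equals a rotation $e^{i\theta ZZ}$ up to matchgates.

Mocherla, Lao and Browne [4] considered 'matchgate + ZZ' circuits with $n$ qubits and $N$ gates, of which $m\le\lfloor n/2\rfloor-1$ are ZZ gates. They computed single-qubit expectation values on product inputs exactly, in time $O\big(N(en/(m+1))^{2m+2}\big)$. Reardon-Smith, Oszmaniec and Korzekwa [5] and Dias and König [6] then removed $n$ from the base of the exponential (see also [7]). Up to polynomial factors, these methods cost $4^m$ for an exact answer and

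$$\xi=\prod_{j=1}^m(1+\kappa_j),\qquad \kappa_j=\sin2\theta_j,$$

for an answer with additive error. Dias, Bosse and Seddon [8] proved that the gate decomposition behind $\xi$ is optimal, even when many copies of a gate are applied in parallel and decomposed jointly. Their result concerns exact decompositions. Since the simulator makes an additive error anyway, can an approximate decomposition be cheaper?

We show that it can be exponentially cheaper, and we find the optimal exponent. Define

$$r(\kappa)=-\ln\Big(1-\frac\kappa2\Big)+2\kappa(1-\kappa)\int_0^1\frac{x^2\,dx}{\big(1+(1-\kappa)x^2\big)\sqrt{(1+x^2)\big(1+\kappa+(1-\kappa)x^2\big)}}\tag{1}$$

and, for an error $0<\epsilon<1$,

$$R=\sum_jr(\kappa_j),\qquad S=\sum_{j:\,\kappa_j<1}\kappa_j,\qquad \Delta=\sqrt{S\ln(2/\epsilon)}.$$

We prove that $r(\kappa)<\ln(1+\kappa)$ for $0<\kappa<1$, and that $r(\kappa)\le\pi\kappa/4$. The table gives the resulting costs, omitting factors $\mathrm{poly}(n,N,1/\epsilon)$.

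| Task, with additive error $\epsilon$ | Extent methods [5, 6, 8] | This work |
|---|---|---|
| Pauli expectation values, marginals, sampling | $\xi$ | $e^{R+O(\Delta)}$ |
| The same, for weak gates of total angle $\Theta=\sum_j\theta_j$ | $e^{2\Theta}$ | $e^{\pi\Theta/2+O(\Delta)}$ |
| Amplitudes | $\xi$ | $e^{3R/4+O(\Delta)}$ |
| Amplitudes, for SWAP or CZ gates | $2^m$ | $2^{3m/4}$ |

The first row includes the input and output setting of [4]. Since $r(1)=\ln2$, that row gives no gain for circuits whose ZZ gates are all SWAP or CZ. Our algorithms are randomised and do not lower the cost of exact simulation.

Section 1 reviews the tools we need. Section 2 extends a ZZ gate to an analytic family of non-unitary gates. Section 3 turns this family into simulation algorithms. Section 4 bounds the exponent and proves its optimality, and Section 5 applies the result to the Fermi–Hubbard model.

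## 1 Review of Matchgate Simulation

### 1.1 Gaussian operations and ZZ gates

The Majorana operators are $c_{2k-1}=Z_1\cdots Z_{k-1}X_k$ and $c_{2k}=Z_1\cdots Z_{k-1}Y_k$. A unitary $G$ is *Gaussian* if

$$G^\dagger c_kG=\sum_lT_{kl}c_l$$

for a real orthogonal matrix $T$. A *Gaussian state* is a state $G|0\cdots0\rangle$. Nearest-neighbour matchgates are Gaussian [3]. So is every Pauli string, for which $T$ is diagonal.

A *ZZ gate* is $e^{i\theta P}$, where $P=\pm Z_kZ_l$ acts on any two qubits and $0<\theta\le\pi/4$. Other angles reduce to this range because $e^{i\pi P/2}=iP$ is a product of matchgates. The gate $\mathrm{CPhase}(\varphi)=\mathrm{diag}(1,1,1,e^{i\varphi})$ with $|\varphi|\le\pi$ has $\theta=|\varphi|/4$. CZ and nearest-neighbour SWAP have $\theta=\pi/4$. Our circuits take the form

$$U=G_m\,e^{i\theta_mP_m}\,G_{m-1}\cdots G_1\,e^{i\theta_1P_1}\,G_0,\tag{2}$$

where each $G_j$ is a matchgate circuit. For $s\in\{0,1\}^m$, let $U_s$ be the Gaussian unitary obtained by replacing each $e^{i\theta_jP_j}$ with $P_j^{s_j}$.

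### 1.2 Product inputs

Product states can be made Gaussian by a variant of a construction of Brod [9]. Add a qubit $0$ on the left, and consider the isometry $V|x\rangle=|x_1\oplus\cdots\oplus x_n\rangle|x\rangle$. It commutes with parity-preserving gates, and it turns a Pauli string $O$ into $O$ or $X_0O$. In particular, it turns $X$ and $Z$ rotations of qubit $1$ into matchgates.

Any product state $|\psi\rangle$ can be prepared by creating its factors one at a time on qubit $1$ and moving them into place with $G(Z,X)$, which acts as SWAP when one input is $|0\rangle$. Hence $V|\psi\rangle$ is Gaussian. We may therefore treat product states as Gaussian states from now on.

### 1.3 Sums of Gaussian states

We use two published results [5, 6, 10].

* **(A)** Gaussian states have classical descriptions that include the global phase. In time $\mathrm{poly}(n)$ one can compute the inner product of two such states, or apply a matchgate, a Pauli string or a projector $(I\pm Z_k)/2$. The result is again a multiple of a Gaussian state.
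* **(B)** The squared norm of a linear combination of $K$ Gaussian states can be estimated to relative error $\eta$, with failure probability at most $\delta$, in time $K\eta^{-2}\ln(2/\delta)\,\mathrm{poly}(n)$.

Time is measured in exact arithmetic operations. An evaluation of an elementary function, an elliptic function or an elliptic integral counts as one operation. We write $\|\cdot\|$ for the operator or Euclidean norm, and $\mathrm{tr}$ for the trace divided by the dimension.

**Definition 1.** The *smoothed extent* $\xi_\epsilon(U)$ is the infimum of $(\sum_k|\gamma_k|)^2$ over finite sums $\sum_k\gamma_kG_k$ of Gaussian unitaries with $\|U-\sum_k\gamma_kG_k\|\le\epsilon$.

Expanding each ZZ gate as $\cos\theta\,I+i\sin\theta\,P$ gives $\xi_0(U)\le\xi$.

## 2 Extension of a ZZ gate to the complex plane

We use an idea from complex interpolation [11]: place an operator in an analytic family on a strip, and control a different norm on each edge. Our family $F(w)$ has $F(0)=e^{i\theta P}$ and is unitary on the real axis. On the line $\mathrm{Im}\,w=1$, the moduli of its coefficients have a smaller sum than those of $F(0)$.

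### 2.1 Weak gates

The following first-order calculation is for motivation only. With $t=\pi w/4$, take

$$F(w)\approx\exp\big(i\theta\,[\,P\cosh^2t+\sinh t\cosh t-t\,]\big).$$

At $t=u+i\pi/4$, the coefficient of $P$ has modulus $\frac\theta2\cosh2u$, and that of $I$ has modulus $1+\frac{\pi\theta}4-\frac\theta2\cosh2u$. Their sum is $1+\pi\theta/4$, compared with $1+\theta$ for the original gate. Also $F'(0)=0$. This will allow a whole circuit to be recovered from the line $\mathrm{Im}\,w=1$ at subexponential cost.

### 2.2 Gates of arbitrary angle

Fix $0<\theta<\pi/4$. Put $\kappa=\sin2\theta$, $\sigma=\sqrt{1-\kappa}$ and $k=\sqrt{(1-\kappa)/(1+\kappa)}$. Using the Jacobi function $\mathrm{sn}$ of modulus $k$, define

$$\mu(t)=\sigma\,\mathrm{sn}\big(\sqrt{1+\kappa}\;t\big),\qquad \tau=\int_0^\sigma\frac{d\nu}{\sqrt{(1+\nu^2)^2-\kappa^2}}\le\frac{\sigma}{\sqrt{1-\kappa^2}}\le1 .$$

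**Lemma 1.** *On the strip $|\mathrm{Im}\,t|\le\tau$, the function $\mu$ is analytic and $|\mu|\le(1-\kappa^2)^{1/4}<1$. It is real on the real axis, and*

$$\mu'^2=(1-\mu^2)^2-\kappa^2,\qquad\mu''=-2\mu(1-\mu^2),\qquad\mu(0)=0,\qquad\mu'(0)=\cos2\theta.\tag{3}$$

*For $0\le y\le\tau$ we have $\mu(iy)=i\nu(y)$, where $\nu$ increases from $0$ to $\sigma$ and $\nu'(y)=\mu'(iy)=\sqrt{(1+\nu^2)^2-\kappa^2}$.*

*Proof.* We use standard properties of $\mathrm{sn}$ [12]. It is real on the real axis, has a real period, and is analytic for $|\mathrm{Im}\,z|<\mathsf K'$, where $\mathsf K'$ is the complementary complete elliptic integral. Equation (3) follows from $\mathrm{sn}'^2=(1-\mathrm{sn}^2)(1-k^2\mathrm{sn}^2)$.

The identity $\mathrm{sn}(z+i\mathsf K')=1/(k\,\mathrm{sn}\,z)$ gives $|\mathrm{sn}\,z|=k^{-1/2}$ on the lines $\mathrm{Im}\,z=\pm\mathsf K'/2$. By the maximum principle, $|\mathrm{sn}\,z|\le k^{-1/2}$ between them. Note that $\sigma k^{-1/2}=(1-\kappa^2)^{1/4}$.

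As $v$ goes from $0$ to $\mathsf K'/2$, the real function $-i\,\mathrm{sn}(iv)$ increases from $0$ to $k^{-1/2}>1$. So it equals $1$ at some $v_0<\mathsf K'/2$, and $\nu$ reaches $\sigma$ at $y=v_0/\sqrt{1+\kappa}$. Equation (3) gives the formula for $\nu'$, and separating variables shows that this $y$ is $\tau$. ∎

On the same strip define

$$\lambda_\pm(t)=\exp\Big(\pm i\theta+i\kappa\int_0^t\frac{dt'}{1\mp\mu(t')}\Big),\qquad\zeta_\pm=\frac{1\mp\mu}{2\lambda_\pm},$$

$$a=\tfrac12(\lambda_++\lambda_-),\quad b=\tfrac12(\lambda_+-\lambda_-),\quad\alpha=\zeta_++\zeta_-,\quad\beta=\zeta_+-\zeta_- .$$

For $|\mathrm{Im}\,w|\le1$ and $t=\tau w$, set

$$F(w)=e^{-i\kappa t}\big(a(t)I+b(t)P\big),\qquad W(w)=e^{i\kappa t}\big(\alpha(t)I+\beta(t)P\big).\tag{4}$$

The algorithm uses $F$, and the lower bound uses $W$. We will describe both on the line $\mathrm{Im}\,w=1$ through the real system

$$\dot p=-2p(1-p)\cos\chi,\qquad\dot\chi=2(1-2p)\sin\chi,\qquad\dot\omega=2p\sin\chi-\kappa,\tag{5}$$

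with $p(0)=(1-\sigma)/2$, $\chi(0)=\pi/2$ and $\omega(0)=0$. The sets $p=0$ and $p=1$ are invariant, and the vector field is bounded between them. The solution therefore exists for all real times, with $0<p<1$.

**Theorem 2.** *The families $F$ and $W$ are analytic and bounded on $|\mathrm{Im}\,w|\le1$, and $F(0)=e^{i\theta P}$. Moreover:*

1. *For real $x$, $F(x)$ is unitary and $\mathrm{tr}\,|W(x)|=\mathrm{tr}\,[W(x)F(x)]=1$.*
2. *For $|w|\le\frac12$, $\|F(w)\|\le e^{\kappa|w|^2}$. If $w$ is also real, then $\|F(w)-F(0)\|\le\kappa w^2$.*
3. *For real $x$, with $p,\chi,\omega$ evaluated at time $\tau x$,*
$$F(x+i)=e^{r(\kappa)/2+i\omega}\big[(1-p)I+p\,e^{i\chi}P\big],\qquad W(x+i)=e^{-r(\kappa)/2-i\omega}\big[I+e^{-i\chi}P\big].$$

*Proof.* For real $t$ we have $|\lambda_\pm|=1$. By Lemma 1 the functions $1/(1\mp\mu)$ are analytic and bounded on the strip, so $\lambda_\pm$ and $1/\lambda_\pm$ are too.

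The eigenspaces $P=\pm1$ have equal dimension. On them $F$ has eigenvalues $e^{-i\kappa t}\lambda_\pm$, and $W$ has eigenvalues $2e^{i\kappa t}\zeta_\pm$. Part 1 follows from $\lambda_+\zeta_++\lambda_-\zeta_-=1$ and, for real $t$, $|\zeta_+|+|\zeta_-|=1$.

For part 2, write the eigenvalues of $F(w)$ as

$$\exp\Big(\pm i\theta\pm i\kappa\int_0^{\tau w}\frac{\mu}{1\mp\mu}\,dt'\Big).$$

The Schwarz lemma gives $|\mu(\tau w)|\le|w|$ on the unit disc. For $|w|\le\frac12$ the integral therefore has modulus at most $\tau|w|^2\le|w|^2$. This gives both bounds.

We prove part 3 in three steps.

*A differential equation.* We claim that

$$(1-\mu^2)\,(\lambda_+/\lambda_-)^{\pm1}=\mu'\pm i\kappa.\tag{6}$$

Take the upper sign. Both sides equal $e^{2i\theta}$ at $t=0$. Both solve the linear equation $f'=-2\mu(\mu'-i\kappa)f/(1-\mu^2)$, the left side by the definition of $\lambda_\pm$ and the right side by (3). Hence they agree. The lower sign follows from $\mu'^2+\kappa^2=(1-\mu^2)^2$.

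Subtracting the two cases of (6) gives $\lambda_+^2-\lambda_-^2=2i\kappa\lambda_+\lambda_-/(1-\mu^2)$. Thus

$$\lambda_\pm'=\frac{i\kappa\lambda_\pm}{1\mp\mu}=(\lambda_+^2-\lambda_-^2)\zeta_\mp,\qquad\zeta_\pm'=\mp\frac{\mu'\pm i\kappa}{2\lambda_\pm}=\mp2\zeta_+\zeta_-\lambda_\pm .$$

Equivalently,

$$a'=2ab\alpha,\qquad b'=-2ab\beta,\qquad\alpha'=-b(\alpha^2-\beta^2),\qquad\beta'=-a(\alpha^2-\beta^2).\tag{7}$$

*Values at $t=i\tau$.* The definitions and (6) give

$$\frac{\zeta_+}{\zeta_-}=\frac{\mu'-i\kappa}{(1+\mu)^2},\qquad a\alpha+b\beta=1,\qquad a\alpha-b\beta=\lambda_+\zeta_-+\lambda_-\zeta_+=\frac{\mu'+i\kappa\mu}{1-\mu^2}.$$

At $t=i\tau$ we have $\mu=i\sigma$, $\mu'=2\sigma$ and $(1+\mu)^2=i(2\sigma-i\kappa)$. Hence $\zeta_+=-i\zeta_-$ and $\beta=-i\alpha$. Also $a\alpha-b\beta=\sigma$, so $b\beta=(1-\sigma)/2$.

On the segment from $0$ to $i\tau$ we have $\zeta_-=\overline{\zeta_+}$, so $\alpha$ is real. If $\alpha$ vanished there, then $\zeta_+/\zeta_-=-1$, and taking real parts would give $\nu'=\nu^2-1<0$. This is impossible. Since $\alpha(0)=\cos\theta$, the number $\alpha_*=\alpha(i\tau)$ is positive. Its square is

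$$\alpha_*^2=2|\zeta_-|^2=\frac{1+\sigma^2}{2|\lambda_-|^2}=\Big(1-\frac\kappa2\Big)\exp\Big(2\kappa\int_0^\tau\frac{dy}{1+\nu^2}\Big).$$

It follows that

$$\ln\frac{e^{2\kappa\tau}}{\alpha_*^2}=-\ln\Big(1-\frac\kappa2\Big)+2\kappa\int_0^\sigma\frac{\nu^2\,d\nu}{(1+\nu^2)\sqrt{(\sigma^2+\nu^2)(1+\kappa+\nu^2)}}=r(\kappa),\tag{8}$$

where the last step is the substitution $\nu=\sigma x$.

*The line $t=i\tau+u$.* For real $u$, use the solution of (5) at time $u$ to define

$$\tilde\alpha=\alpha_*e^{-i(\omega+\kappa u)},\qquad\tilde\beta=\tilde\alpha e^{-i\chi},\qquad\tilde a=(1-p)/\tilde\alpha,\qquad\tilde b=p/\tilde\beta .$$

At $u=0$ these take the values just found. By (5), the logarithmic derivatives of $\tilde a,\tilde b,\tilde\alpha,\tilde\beta$ are respectively

$$2pe^{i\chi},\qquad-2(1-p)e^{-i\chi},\qquad-2ip\sin\chi,\qquad-2i(1-p)\sin\chi .$$

These are the values required by (7). By uniqueness of solutions, the four functions equal $a,b,\alpha,\beta$ along the line. Substituting into (4) and using (8) proves part 3. ∎

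For $\theta=\pi/4$ we use the constant families $F=e^{i\pi P/4}$ and $W=F^\dagger$. Part 1 still holds. Part 2 holds with $\kappa$ replaced by $0$, and part 3 holds with $p=\frac12$, $\chi=\frac\pi2$ and $\omega=0$.

## 3 Classical Simulation of Matchgate + ZZ circuits

### 3.1 Decomposing the circuit

Let $U(w)$ be the circuit (2) with each ZZ gate replaced by its family $F_j(w)$. All the gates share one parameter $w$, and $U(0)=U$. By Theorem 2, $U(x)$ is unitary for real $x$, and

$$\|U(w)\|\le e^{S|w|^2}\quad(|w|\le\tfrac12),\qquad\quad\|U(x)-U\|\le Sx^2\quad(-\tfrac12\le x\le\tfrac12).\tag{9}$$

Part 3 of the theorem gives

$$U(x+i)=e^{R/2}\,\mathbb E_s\big[e^{i\Phi}U_s\big],\qquad\Phi=\sum_j(\omega_j+s_j\chi_j),\tag{10}$$

where the bits $s_j$ are independent and $\Pr[s_j=1]=p_j$.

**Theorem 3.** *For every integer $\ell\ge1$, one can sample in time $\mathrm{poly}(m,\ell)$ a pair $(\gamma,s)\in\mathbb C\times\{0,1\}^m$ such that*

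$$|\gamma|^2\le\Lambda:=e^{R+30\sqrt{S\ell}},\qquad\big\|U-\mathbb E[\gamma U_s]\big\|\le e^{-\ell}.$$

*In particular, $\xi_\epsilon(U)\le e^{R+O(\Delta)}$.*

*Proof.* Suppose first that $S<4\ell$. Sample a term of the exact expansion with probability proportional to the modulus of its coefficient. This has no bias, and $|\gamma|^2=\xi$. Since $r\ge0$ and $r(1)=\ln2$, we have $\ln\xi\le R+S\le R+2\sqrt{S\ell}$.

Now suppose that $S\ge4\ell$, and put $\rho=\sqrt{\ell/S}\le\frac12$. Define the entire functions

$$g(z)=\int_0^1e^{-iuz}\,du=\frac{1-e^{-iz}}{iz},\qquad h(w)=e^{-w^2}g(15w/\rho)^\ell .$$

Then $h(0)=1$. In the closed lower half-plane $|g(z)|\le2/|z|$, and in the upper half-plane $|g(z)|\le e^{\mathrm{Im}\,z}$.

Let $\Gamma$ run along the real axis from left to right, passing below the origin on the semicircle $|w|=\rho$. On the strip, $U(w)$ is bounded and $h(w)$ decays as $|\mathrm{Re}\,w|\to\infty$. Cauchy's formula therefore gives

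$$U=\frac1{2\pi i}\int_\Gamma\frac{h(w)}{w}\,U(w)\,dw+\frac{i}{2\pi}\int_{-\infty}^\infty\frac{h(x+i)}{x+i}\,U(x+i)\,dx.\tag{11}$$

Since $2/15<e^{-2}$, on $\Gamma$ we have $|g(15w/\rho)|^\ell\le e^{-2\ell}(\rho/|w|)^\ell$. On the semicircle, $|e^{-w^2}|\le e^{1/4}$, and $\|U(w)\|\le e^\ell$ by (9). On the two rays, $U(w)$ is unitary. The first term of (11) thus has norm at most

$$\frac{e^{1/4}}2e^{-\ell}+\frac{e^{-2\ell}}{\pi\ell}\le e^{-\ell}.$$

To sample the second term, draw $x$ with density $e^{-x^2}/\sqrt\pi$, draw $s$ as in (10), and set

$$\gamma=\frac{i\,e^{x^2}h(x+i)}{2\sqrt\pi\,(x+i)}\;e^{R/2+i\Phi}.\tag{12}$$

Then $\mathbb E[\gamma U_s]$ equals that term. We have $|e^{x^2}h(x+i)|\le e^{1+15\ell/\rho}$, where $\ell/\rho=\sqrt{S\ell}$. As $e<2\sqrt\pi$, this gives $|\gamma|^2\le\Lambda$.

Finally, $\mathbb E[\gamma U_s]$ is a linear combination of the $2^m$ unitaries $U_s$, and the moduli of its coefficients sum to at most $\sqrt\Lambda$. Taking $\ell=\lceil\ln(2/\epsilon)\rceil$ bounds $\xi_\epsilon(U)$. ∎

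### 3.2 Expectation values and sampling

We now apply the sparsification method of Bravyi et al. [13]. The full procedure is listed as Algorithm 1 in Appendix A.

**Theorem 4.** *Let $U$ be a matchgate + ZZ circuit and $|\psi\rangle$ a product state. Each of the following takes time $e^{R+O(\Delta)}\,\mathrm{poly}(n,N,1/\epsilon)$.*

1. *Estimating a Pauli expectation value or a computational-basis marginal probability of $U|\psi\rangle$ to additive error $\epsilon$, with success probability at least $2/3$.*
2. *Sampling the output distribution of $U|\psi\rangle$ to total variation distance $\epsilon$.*

*Proof.* Put $\eta=\epsilon/100$, $\ell=\lceil\ln(1/\eta)\rceil$ and $K=\lceil\Lambda/\eta^2\rceil$. Draw $K$ independent pairs from Theorem 3, and use (A) to form

$$|\Omega\rangle=\frac1K\sum_{k=1}^K\gamma_k\,U_{s^{(k)}}|\psi\rangle .$$

Adding the squared bias and the variance gives

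$$\mathbb E\,\|\Omega-U\psi\|^2\le e^{-2\ell}+\Lambda/K\le2\eta^2.\tag{13}$$

By Markov's inequality, $\|\Omega-U\psi\|\le5\eta$ with probability at least $0.92$. In that event, $\|\Pi\Omega\|^2$ is within $11\eta$ of $\|\Pi U\psi\|^2$ for every projector $\Pi$.

For a marginal probability, $\Pi\Omega$ is a combination of $K$ Gaussian states. For a Pauli string $O$, take $\Pi=(I+O)/2$. Then $\langle O\rangle=2\|\Pi U\psi\|^2-1$, and $\Pi\Omega$ is a combination of $2K$ Gaussian states. Applying (B) with relative error $\eta$ and $\delta=0.1$ proves part 1.

For part 2, sample the bits of $\Omega/\|\Omega\|$ one at a time. At each step estimate the two relevant squared norms by (B), with relative error and failure probability both equal to $\eta/n$. Each step contributes at most $3\eta/n$ to the total variation distance. The trace distance between $\Omega/\|\Omega\|$ and $U\psi$ is at most $\|\Omega-U\psi\|$, and if $\Omega=0$ any output satisfies this bound. By (13), the total error is at most $(3+\sqrt2)\eta<\epsilon$. ∎

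### 3.3 Amplitudes

For an amplitude we can cut the circuit in the middle and sparsify each half to about $e^{R/2}$ terms. Computing every overlap between the two halves would cost about $e^R$. Instead we compute a low-rank part of the sum exactly and sample the remainder, as Hutch++ does for traces [14]. The low-rank part is a Nyström approximation [15], and our bound on its error adapts the analysis of randomly pivoted Cholesky factorisation [16].

**Lemma 5.** *Let $u_1,\dots,u_K,v_1,\dots,v_K$ be vectors of norm at most $K^{-1/2}$, and suppose that the inner product of any two can be computed at unit cost. Put $u=\sum_xu_x$ and $v=\sum_yv_y$. For $0<\eta\le1$, one can estimate $\langle v|u\rangle$ with mean squared error at most $\eta^2$ in expected time $O(K^{3/2}\eta^{-6})$.*

*Proof.* Put $M=\lceil\sqrt K\rceil$ and $D=\lceil2M/\eta^2\rceil$. Let

$$A=\sum_x|u_x\rangle\langle u_x|,\qquad B=\sum_y|v_y\rangle\langle v_y|,\qquad C=A+B,$$

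so that $\mathrm{Tr}\,C\le2$. Choose $z_1,\dots,z_D$ independently and uniformly from the $2K$ vectors. Let $Q_k$ project onto the orthogonal complement of $z_1,\dots,z_k$, and put $C_k=Q_kCQ_k$.

The vector $e=Q_kz_{k+1}$ has $\|e\|^2\le1/K$. Hence

$$\mathrm{Tr}\,C_k-\mathrm{Tr}\,C_{k+1}=\frac{\langle e|C_k|e\rangle}{\|e\|^2}\ge K\langle e|C_k|e\rangle,$$

and the outer inequality also holds when $e=0$. Conditioned on $z_1,\dots,z_k$, we have $\mathbb E|e\rangle\langle e|=C_k/(2K)$. The expected decrease in trace is therefore at least $\frac12\mathrm{Tr}\,C_k^2$. Summing over $k$ gives $\sum_{k<D}\mathbb E\,\mathrm{Tr}\,C_k^2\le4$. Since $\mathrm{Tr}\,C_k^2$ is non-increasing in $k$, we get $\mathbb E\,\mathrm{Tr}\,C_D^2\le4/D$. With $Q=Q_D$,

$$\mathbb E\sum_{x,y}|\langle v_y|Q|u_x\rangle|^2=\mathbb E\,\mathrm{Tr}\,[(QAQ)(QBQ)]\le\tfrac12\,\mathbb E\,\mathrm{Tr}\,C_D^2\le\frac2D.\tag{14}$$

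Give each of the $2K$ vectors an independent uniform colour in $\{1,\dots,M\}$. Let $\bar u_c$ and $\bar v_c$ be the sums of the $u_x$ and of the $v_y$ with colour $c$. Output

$$\langle v|(I-Q)|u\rangle+M\sum_{c=1}^M\langle\bar v_c|Q|\bar u_c\rangle .$$

The $K^2$ events "$u_x$ and $v_y$ have the same colour" are pairwise independent, and each has probability $1/M$. For fixed $Q$ the output is therefore unbiased, with variance at most $M\sum_{x,y}|\langle v_y|Q|u_x\rangle|^2$. By (14), the mean squared error is at most $2M/D\le\eta^2$.

It remains to count operations. The numbers $\langle\bar v_c|\bar u_c\rangle$ need $K^2/M$ inner products in expectation. The overlaps of all the $z_k$ with all the $\bar u_c$ and $\bar v_c$ need $2KD$. Writing $\mathsf Z$ for the matrix with columns $z_k$, we have $I-Q=\mathsf Z(\mathsf Z^\dagger\mathsf Z)^+\mathsf Z^\dagger$. The pseudoinverse costs $O(D^3)$, and the $M+1$ required matrix elements of $I-Q$ then cost $O(MD^2)$. The total is $O(K^{3/2}\eta^{-6})$. ∎

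**Theorem 6.** *For product states $|\psi\rangle$ and $|\psi'\rangle$, the amplitude $\langle\psi'|U|\psi\rangle$ can be estimated to additive error $\epsilon$, with success probability at least $2/3$, in time $e^{3R/4+O(\Delta)}\,\mathrm{poly}(n,N,1/\epsilon)$. If every ZZ gate has $\theta=\pi/4$, the time is $2^{3m/4}\,\mathrm{poly}(n,N,1/\epsilon)$.*

*Proof.* Lemma 7 below shows that $r\le\ln2$. So we can write $U=U_2U_1$, with each factor contributing at most $R/2+\ln2$ to $R$. Take $\eta$ and $\ell$ as in Theorem 4, and put

$$K=\big\lceil2e^{R/2+30\sqrt{S\ell}}/\eta^2\big\rceil .$$

Sparsify $U_1|\psi\rangle$ and $U_2^\dagger|\psi'\rangle$ to $K$ terms each. Every term has norm at most $K^{-1/2}$. By (13), with probability at least $0.84$ both sums are within $5\eta$ of their targets. Their inner product is then within $11\eta$ of the amplitude.

Lemma 5 and (A) estimate this inner product to within $5\eta$ with probability at least $0.96$. Stopping at ten times the bound on the expected running time loses at most a further $0.1$. The success probability is thus at least $0.7$. If every angle is $\pi/4$, then $S=0$ and $R=m\ln2$. ∎

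## 4 Bounds on simulation time costs

### 4.1 Comparison with the extent

**Lemma 7.** *For $0\le\kappa\le1$,*

$$r(\kappa)\le\ln(1+\kappa)-0.09\,\kappa(1-\kappa)\qquad\text{and}\qquad r(\kappa)\le\frac\pi4\kappa .$$

*Moreover, $r(\kappa)/\ln(1+\kappa)\to\pi/4$ as $\kappa\to0$.*

*Proof.* Write (1) as $r=-\ln(1-\kappa/2)+\kappa(1-\kappa)J(\kappa)$. For fixed $x$, the integrand is a constant times a product of negative powers of positive affine functions of $\kappa$. It is therefore convex in $\kappa$, and so is $J$. Direct integration gives

$$J(0)=\frac\pi4-\frac12=0.28539\ldots,\qquad J(1)=1-\frac{\ln(1+\sqrt2)}{\sqrt2}=0.37677\ldots$$

Since $\kappa(1-\kappa)/2\le1/8$, concavity of the logarithm gives

$$\ln(1+\kappa)+\ln\Big(1-\frac\kappa2\Big)=\ln\Big(1+\frac{\kappa(1-\kappa)}2\Big)\ge4\ln\tfrac98\cdot\kappa(1-\kappa)\ge0.47\,\kappa(1-\kappa).$$

Together with $J\le J(1)<0.38$, this proves the first bound.

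The Taylor coefficients of $-\ln(1-\kappa/2)$ are non-negative, so this function is at most $\kappa/2+(\ln2-\frac12)\kappa^2$. Using $J(\kappa)\le J(0)+\kappa\,(J(1)-J(0))$, we obtain

$$r(\kappa)\le\frac\pi4\kappa+\Big(\ln2-\frac12+J(1)-2J(0)\Big)\kappa^2 .$$

The bracket is negative, because $\ln2-\frac12<0.1932$ and $2J(0)-J(1)>0.1940$. The limit follows from $r'(0)=\frac12+J(0)=\pi/4$. ∎

Suppose that all the angles equal a fixed $\theta<\pi/4$ and that $\ln(1/\epsilon)=o(m)$. Then $\Delta=o(m)$, so Theorem 4 improves on $\xi$ by a factor exponential in $m$. For arbitrary angles, Lemma 7 gives $R\le\frac\pi2\sum_j\theta_j$.

### 4.2 Optimality of the exponent

We now show that $R$ cannot be lowered in Theorem 3, for any choice of angles. Take $n=2m$ and $P_j=Z_{2j-1}Z_{2j}$, and write $P^s=\prod_jP_j^{s_j}$. The next lemma is a form of the known multiplicativity of Gaussian fidelity for four-qubit magic states [6, 7, 17]. We give a direct proof.

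**Lemma 8.** *Every Gaussian unitary $G$ on $2m$ qubits satisfies $\sum_{s\in\{0,1\}^m}|\mathrm{tr}(P^sG)|\le1$.*

*Proof.* Let $T$ be the orthogonal matrix of $G$. Conjugation by $G$ acts on Majorana monomials through the minors of $T$ [4]. The trace of this action is the sum of all principal minors, so $|\mathrm{Tr}\,G|^2=\det(I+T)$. The matrix of $P^s$ is $D_s=\bigoplus_j(-1)^{s_j}I_4$. We must therefore show that, for every $T\in O(4m)$,

$$\sum_s\Big|\det\frac{D_s+T}2\Big|^{1/2}\le1 .$$

We use induction on $m$, the case $m=0$ being trivial. Write $T=\begin{pmatrix}A&B\\C&E\end{pmatrix}$ with $A$ of size $4\times4$, and let $d=(-1)^{s_1}$.

If $(dI+A)v=0$ for some $v\ne0$, then orthogonality of $T$ forces $Cv=0$. So $(v,0)$ lies in the kernel of $D_s+T$, and all terms with this $d$ vanish.

Otherwise, put $T_d=E-C(dI+A)^{-1}B$ and $s'=(s_2,\dots,s_m)$. Then

$$\det\frac{D_s+T}2=\det\frac{dI+A}2\,\det\frac{D_{s'}+T_d}2 .$$

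For any $y$, setting $v=-(dI+A)^{-1}By$ gives $T(v,y)=(-dv,T_dy)$. Hence $\|T_dy\|=\|y\|$, and $T_d$ is orthogonal.

By induction, the whole sum is at most $\sum_{d=\pm1}|\det\frac12(dI+A)|^{1/2}$. For a $4\times4$ matrix $X$, the arithmetic–geometric mean inequality for the squared singular values gives $|\det X|^{1/2}\le\|X\|_F^2/4$, where $\|\cdot\|_F$ is the Frobenius norm. The sum is thus at most $(8+2\|A\|_F^2)/16\le1$. ∎

**Theorem 9.** *Let $U=\prod_{j=1}^me^{i\theta_jZ_{2j-1}Z_{2j}}$ and $0<\epsilon\le\frac12$. Then*

$$\tfrac1{16}\,e^{R-14\sqrt{S+8}}\;\le\;\xi_\epsilon(U)\;\le\;e^{R+O(\Delta)} .$$

*In particular, for fixed $\theta\in(0,\pi/4]$ and fixed $\epsilon$,*

$$\lim_{m\to\infty}\frac1m\ln\xi_\epsilon\big((e^{i\theta ZZ})^{\otimes m}\big)=r(\sin2\theta).$$

*Proof.* The upper bound is Theorem 3. For the lower bound, let $\mathcal W(w)=\bigotimes_jW_j(w)$, put $L=\sqrt{3(S+8)}$, and take the Jackson kernel

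$$f(w)=\frac{3L}{2\pi}\Big(\frac{\sin Lw}{Lw}\Big)^4 .$$

It is non-negative on the real line, with $\int f(x)\,dx=1$ and $\int x^2f(x)\,dx=3/(4L^2)$. From $|\sin L(x+i)|\le e^L$ we get $\int|f(x+i)|\,dx\le e^{4L}$. Define

$$Y=\int f(x)\,\mathcal W(x)\,dx=\int f(x+i)\,\mathcal W(x+i)\,dx .$$

The two integrals agree because $\mathcal W$ is analytic and bounded on the strip, where $f$ decays.

By part 1 of Theorem 2, $\mathrm{tr}\,|\mathcal W(x)|=\mathrm{tr}\,[\mathcal W(x)U(x)]=1$ for real $x$. Equation (9) and unitarity give $\|U(x)-U\|\le(S+8)x^2$ for all real $x$. The first expression for $Y$ therefore yields

$$\mathrm{tr}\,|Y|\le1,\qquad|\mathrm{tr}(YU)-1|\le\frac{3(S+8)}{4L^2}=\frac14 .$$

By part 3 of Theorem 2, $\mathcal W(x+i)$ is a linear combination of the $P^s$ in which every coefficient has modulus $e^{-R/2}$. Lemma 8 and the second expression for $Y$ then give $|\mathrm{tr}(YG)|\le e^{4L-R/2}$ for every Gaussian unitary $G$.

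Now suppose that $\tilde U=\sum_k\gamma_kG_k$ satisfies $\|U-\tilde U\|\le\frac12$. Then

$$\frac14\le|\mathrm{tr}(Y\tilde U)|\le e^{4L-R/2}\sum_k|\gamma_k| .$$

Squaring and using $8\sqrt3<14$ completes the proof. ∎

## 5 Fermi–Hubbard Model Simulation

The application studied in [4] is Trotterised time evolution under

$$H=-\sum_{k,l}\sum_{\varsigma=\uparrow,\downarrow}J_{kl}\,a^\dagger_{k\varsigma}a_{l\varsigma}+U_0\sum_{k=1}^{n_{\rm sites}}n_{k\uparrow}n_{k\downarrow}.$$

We allow any Hermitian hopping matrix $(J_{kl})$. Divide a time $t$ into $T$ steps. Each hopping step is generated by a quadratic Hamiltonian, so it is a matchgate circuit of polynomial size [3]. Each interaction step consists of $n_{\rm sites}$ CPhase gates with $|\varphi|=|U_0t|/T$, which we take to be at most $\pi$.

There are $m=n_{\rm sites}T$ ZZ gates, each with $\kappa=\sin(|U_0t|/2T)$. Put $\mathcal E=n_{\rm sites}|U_0t|$, so that $\sum_j\kappa_j\le\mathcal E/2$. Theorems 4 and 6 and Lemma 7 give the following.

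**Corollary 10.** *Up to factors $\mathrm{poly}(n_{\rm sites},T,1/\epsilon)$, Pauli expectation values and samples of the Trotter circuit can be obtained to error $\epsilon$ in time*

$$\exp\Big(\frac\pi8\,\mathcal E+O\big(\sqrt{\mathcal E\ln(2/\epsilon)}\big)\Big).$$

*For amplitudes, $\pi/8$ can be replaced by $3\pi/32$.*

The extent $\xi$ of the same circuit tends to $e^{\mathcal E/2}$ as the Trotter step is refined. The coefficient of $\mathcal E$ thus falls from $0.5$ to about $0.393$, and to about $0.295$ for amplitudes.

## 6 Discussion

Theorem 9 is consistent with the multiplicativity proved in [8]. The exact extent of $m$ parallel gates is $(1+\kappa)^m$, but for $\kappa<1$ any fixed error lowers it exponentially. The saving comes from discarding the first integral in (11), which is small in operator norm. This differs from the contour deformations used against Monte Carlo sign problems [18], which leave the value of the integral unchanged.

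Our bounds assume nothing about geometry or about the matchgates. Faster methods exist when more structure is available. Examples include number-preserving free evolution of paired magic inputs [19], and local observables of weakly interacting lattice fermions at short times [20]. The constant $30$ in Theorem 3 has not been optimised, so the gain we prove over $\xi$ in Theorem 4 is asymptotic. We have not tested the algorithms numerically.

Theorem 9 constrains decompositions that approximate the circuit on every input. It leaves open whether a decomposition adapted to the input state or the observable can do better. It is also open whether the exponent $3R/4$ can be reached for single-qubit expectation values.

## 7 Conclusion

Matchgate + ZZ circuits with product inputs can be simulated to additive error at cost $e^{R+O(\Delta)}$. This is exponentially below the Gaussian extent for every CPhase angle strictly between $0$ and $\pi$, and it approaches $\xi^{\pi/4}$ for weak gates. The exponent $R$ is optimal for the smoothed extent. Amplitudes can be estimated with exponent $3R/4$, which also improves on the extent for SWAP and CZ gates.

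## Appendix A: Algorithm 1

**Input:** a circuit of the form (2), a product state $|\psi\rangle$, a Pauli string $O$ and an error $\epsilon$.

**Output:** an estimate of $\langle\psi|U^\dagger OU|\psi\rangle$ that is within $\epsilon$ with probability at least $2/3$.

1. Apply the isometry of Section 1.2 to $|\psi\rangle$ and $O$.
2. Compute $R$ and $S$. Set $\eta=\epsilon/100$, $\ell=\lceil\ln(1/\eta)\rceil$ and $K=\lceil e^{R+30\sqrt{S\ell}}/\eta^2\rceil$.
3. Repeat the following $K$ times.
   * If $S<4\ell$, set each $s_j=1$ independently with probability $\sin\theta_j/(\cos\theta_j+\sin\theta_j)$, and put $\gamma=i^{\,s_1+\cdots+s_m}\sqrt\xi$.
   * Otherwise, draw $x$ with density $e^{-x^2}/\sqrt\pi$. Read off $p_j,\chi_j,\omega_j$ from $F_j(x+i)$, using (4) and part 3 of Theorem 2. Set each $s_j=1$ independently with probability $p_j$, and compute $\gamma$ from (12).
   * Store the term $(\gamma/K)\,U_s|\psi\rangle$, using (A).
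4. Let $|\Omega\rangle$ be the sum of the stored terms. Use (B), with relative error $\eta$ and $\delta=0.1$, to obtain an estimate $q$ of $\|\frac12(I+O)\Omega\|^2$.
5. Return $2q-1$.
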